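\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Proof}{\medskip\centerline{\bf Proof:}\nopagebreak\noindent}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Commuting flows of hydrodynamic chains: the Haantjes tensor and the spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov and Marshall proved that a hydrodynamic chain with infinitely many hydrodynamic reductions has zero Haantjes tensor. We obtain the same conclusion from a single commuting flow, provided that the spectral curve of the two flows is irreducible and is not a line. Such a pair extends to an infinite commutative hierarchy if and only if the curve has a point at infinity which does not depend on the field variables. In particular, for any chain of shift one, one nontrivial commuting flow implies infinitely many. Conversely, for conservative chains of shift one and for non-degenerate Hamiltonian chains, the vanishing of the Haantjes tensor is sufficient for the existence of an infinite hierarchy. Examples show that irreducibility cannot be dropped, and that integrability by reductions does not by itself produce any commuting flow.
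\end{abstract}

\section{Introduction}

A hydrodynamic chain is a quasilinear system
\begin{equation}
{\bf u}_t=V({\bf u}){\bf u}_x
\label{chain}
\end{equation}
for infinitely many unknowns ${\bf u}=(u^1,u^2,\dots)^t$. As in \cite{FM}, all matrices are taken from the class $C$: every row has finitely many nonzero entries, and every entry is a function of finitely many $u^i$. The prototype is the Benney chain \cite{Benney},
$$
u^n_t=u^{n+1}_x+(n-1)u^{n-1}u^1_x,
$$
which is integrable in two senses. For every $m$ it has $m$-component semi-Hamiltonian reductions depending on $m$ functions of one variable \cite{GT}. It also belongs to an infinite hierarchy of commuting chains \cite{KM}.

For commuting matrices $A,B$ the expression
$$
\langle A,B\rangle(X,Y)=[AX,BY]-A[X,BY]-B[AX,Y]+AB[X,Y]
$$
is a tensor \cite{Nij}. The Nijenhuis tensor of $A$ is $N=\langle A,A\rangle$, and its Haantjes tensor \cite{Haantjes} is
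$$
H_A(X,Y)=A^2N(X,Y)-AN(AX,Y)-AN(X,AY)+N(AX,AY).
$$
Ferapontov and Marshall \cite{FM} proved that $H_V=0$ is necessary for integrability in the first sense. For chains with simple spectrum they also showed that it is sufficient for the existence of two-component reductions. Gibbons and Raimondo \cite{GR} established the vanishing of the whole tensor for the Hamiltonian chains found in \cite{FM}. Odesskii and Sokolov \cite{OS} classified triangular chains of shift one which are integrable by reductions, and wrote out hierarchies for some of them.

The relation of $H_V$ to integrability in the second sense has been known in particular classes. For instance, Pavlov \cite{Pavlov2} classified Egorov chains by means of commuting flows, and a computer calculation in \cite{FM} derived the same equations from $H_V=0$. For $n$-component systems, Bolsinov, Konyaev and Matveev \cite{BKM} (distinct eigenvalues) and Arsie and Lorenzoni \cite{AL} (the $\mathfrak{gl}$-regular case) deduced the vanishing of the Haantjes tensor from $n$ pointwise independent, mutually commuting flows. For a chain the analogous hypothesis would be a complete infinite hierarchy. We show that one flow is enough, and we determine when it generates a hierarchy.

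We work on a product of discs in the complex variables $u^i$. Let $K$ be the field of meromorphic functions which depend on finitely many $u^i$, and let $\Omega$ be the space of finite sums $\sum\varphi_idu^i$, $\varphi_i\in K$. A matrix of class $C$ is the same thing as a $K$-linear operator on $\Omega$, $du^i\mapsto V^i_jdu^j$. Existence statements are local. Thus `infinitely many flows' means that any prescribed number of linearly independent flows exist after finitely many of the discs have been shrunk. Upper bounds hold on every smaller product of discs.

\medskip

\noindent{\bf Definition 1.} {\it A chain has multiplicity $r\geq1$ if there are $\theta^1,\dots,\theta^r\in\Omega$ such that the forms $V^k\theta^\alpha$, $k\geq0$, are a basis of $\Omega$.}

\medskip

Every $\lambda$ is then an eigenvalue with an $r$-dimensional space of formal eigenvectors. The main examples are the chains of {\it shift} $r$, for which $V^i_{i+r}\ne0$ and $V^i_j=0$ when $j>i+r$. For these one can take $\theta^\alpha=du^\alpha$.

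Let ${\bf u}_y=W{\bf u}_x$ be a flow commuting with (\ref{chain}). It is {\it trivial} if $W$ is a constant linear combination of $V$ and the identity $I$. Since $VW=WV$, we have $W\theta^\alpha=\sum_\beta\hat W^\alpha_\beta(V)\theta^\beta$ for an $r\times r$ matrix $\hat W(\lambda)$ over $K[\lambda]$.

\medskip

\noindent{\bf Definition 2.} {\it The spectral curve $\Gamma$ of the commuting flows $V,W$ is
$$
F(\lambda,w)=\det\big(w-\hat W(\lambda)\big)=0.
$$
We call $(V,W)$ an irreducible pair if $F$ has degree at least two and is irreducible over the algebraic closure $\bar K$. A point $(\lambda:w)$ of $\Gamma$ on the line at infinity is fixed if it does not depend on ${\bf u}$, and moving otherwise.}

\medskip

No restriction is placed on the genus or on the singularities of $\Gamma$. Let $Z(V,W)$ be the complex vector space of flows of class $C$ which commute with both $V$ and $W$. Our main results are the following two theorems.

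\begin{theorem}
If $(V,W)$ is an irreducible pair, then $H_V=H_W=0$. Moreover, all flows in $Z(V,W)$ have zero Haantjes tensor and commute with each other.
\end{theorem}

\begin{theorem}
Let $(V,W)$ be an irreducible pair, with $V$ of multiplicity $r$. If $\Gamma$ has a fixed point at infinity, then $Z(V,W)$ is infinite-dimensional. Otherwise $\dim Z(V,W)\leq r+1$. This bound is attained for every $r\geq2$.
\end{theorem}

In two important cases the conditions on $\Gamma$ hold automatically.

\begin{corollary}
{\rm (i)} If a chain of multiplicity one has a nontrivial commuting flow, then $H_V=0$, and for every $n$ there is a commuting flow which is a polynomial of degree $n$ in $V$ over $K$. These flows commute pairwise and span all commuting flows of the chain.

\noindent{\rm (ii)} Two commuting chains of distinct coprime shifts have zero Haantjes tensors and belong to an infinite commutative hierarchy.
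\end{corollary}

Fokas \cite{Fokas} conjectured that $r$ higher symmetries of an $r$-component evolution system imply infinitely many. This holds for homogeneous polynomial scalar equations of positive weight \cite{SW}, and fails for general systems \cite{KS}. Theorem 2 gives an exact analogue for irreducible pairs of chains: $r$ flows in $Z(V,W)$ which are independent modulo the trivial ones imply infinitely many, and $r-1$ flows do not.

In the presence of conservation laws the necessary condition $H_V=0$ becomes a criterion.

\begin{theorem}
Let a chain of multiplicity one have functionally independent conserved densities $\varphi^1,\varphi^2,\varphi^3$ such that the fluxes of $\varphi^1$ and $\varphi^2$ are functions of $\varphi^1,\varphi^2,\varphi^3$. Then the following are equivalent:

\noindent{\rm (i)} $H_V=0$;

\noindent{\rm (ii)} the chain has a nontrivial commuting flow;

\noindent{\rm (iii)} the chain belongs to a commutative hierarchy containing a flow of every degree in $V$.
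\end{theorem}

This covers the conservative chains of \cite{FM} and, under an explicit non-degeneracy condition, its Hamiltonian chains. For these chains it proves the conjecture in the Conclusion of \cite{FM} that a zero Haantjes tensor gives an infinite hierarchy. For the non-degenerate Hamiltonian chains we also confirm the expectation in Appendix 2 of \cite{FM}: one higher conservation law, of any order, forces $H_V=0$.

In Sect.\ 2 we represent one-forms by functions on $\Gamma$, in the spirit of Burchnall and Chaundy \cite{BC}. Theorem 1 is proved in Sect.\ 3 and 4, Theorem 2 and Corollary 1 in Sect.\ 5, and Theorem 3 in Sect.\ 6. Sect.\ 7 contains the examples, including those which attain the bound of Theorem 2. A lemma on plane curves is proved in the Appendix.

\section{Eigenvectors and the spectral curve}

Let $(V,W)$ be an irreducible pair. Put $\cO=K[\lambda,w]/(F)$ and let $L$ be its field of fractions. By the Cayley--Hamilton theorem $\Omega$ is an $\cO$-module on which $\lambda,w$ act as $V,W$. It is contained in $\Omega\otimes_{K[\lambda]}K(\lambda)$. This space has dimension $r=[L:K(\lambda)]$ over $K(\lambda)$, hence dimension one over $L$. We identify it with $L$ so that $du^1=1$, and write $g^i\in L$ for $du^i$. Then
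$$
\cO\subset\cA\subset\Omega\subset L,\qquad \cA=\{v\in L:\ v\Omega\subset\Omega\}.
$$
An operator on $\Omega$ which commutes with $V$ and $W$ extends to an $L$-linear map of $L$. So $\cA$ is the algebra of all matrices of class $C$ commuting with the matrices $V$ and $W$. As $\Omega$ is finitely generated over $K[\lambda]$, the elements of $\cA$ are integral over $K[\lambda]$, and $\delta\,\Omega\subset\cO$ for some nonzero $\delta\in K[\lambda]$. A prime denotes $d/d\lambda$ on $L$. The derivations $\partial_j=\partial/\partial u^j$ are extended to $L$ by $\partial_j\lambda=0$. Unmarked tensor products are over $K$.

Let $\lambda_1,\lambda_2,\lambda_3$ be indeterminates independent of ${\bf u}$, and let $M$ be the algebraic closure of $K(\lambda_1,\lambda_2,\lambda_3)$. The commuting derivations $\partial_j$ and $\partial/\partial\lambda_k$ extend uniquely to $M$. A {\it vector} is a possibly infinite sum $X=\sum X^j\partial_j$ with $X^j\in M$. Each element of $M$ depends on finitely many $u^j$, so vectors are derivations of $M$ and form a Lie algebra.

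A point $p=(\lambda_p,w_p)\in\Gamma(M)$ is {\it generic} if $\lambda_p$ is transcendental over $K$. Several points are {\it independent} if their coordinates $\lambda_p$ are algebraically independent over $K$. For generic $p$ put
$$
X_p=\sum_jg^j(p)\,\partial_j,\qquad X_p^{(k)}=\sum_j\frac{d^kg^j}{d\lambda^k}(p)\,\partial_j,\qquad X_p'=X_p^{(1)}.
$$
A form $g\in\Omega$ takes the value $g(p)$ on $X_p$. Each $A\in\cA$ has $X_p$ as an eigenvector with the eigenvalue $A(p)$.

Fix points $p_1,p_2,p_3$ over $\lambda_1,\lambda_2,\lambda_3$. We abbreviate
$$
X_i=X_{p_i},\qquad v_i=v(p_i),\qquad f_{ij}=f(p_i,p_j),\qquad \Delta v=v_1-v_2.
$$
Three elementary facts will be used repeatedly.

\medskip

\noindent{\bf (a)} Evaluation at $k$ independent points embeds $L^{\otimes k}$ into $M$. Indeed, $F$ is absolutely irreducible, so $\Gamma^k$ is an integral variety, and the $k$ points form its generic point. In particular, a tensor $T$ with components $T^i\in\Omega\otimes\Omega$ vanishes if $T(X_1,X_2)=0$. For matrices of class $C$, the tensors $\langle A,B\rangle$ and $H_A$ are of this kind.

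\medskip

\noindent{\bf (b)} The vectors $X_p^{(k)}$, for all generic $p$ and all $k\geq0$, are linearly independent over $M$. Indeed, $\lambda$ is a local parameter at generic points, $\Omega\supset\cO$, and polynomials in $\lambda,w$ over $M$ have arbitrary jets at finitely many smooth points.

\medskip

\noindent{\bf (c)} Let $p,q$ be independent and let $\ell(\lambda,w)=0$ be the line $pq$. Since $\Gamma$ is not a line, $p$ and $q$ are algebraic over the field generated over $K$ by the coefficients of $\ell$. So this line is generic over $K$. It meets $\Gamma$ transversally in $d=\deg F$ generic points $s$, and {\it the vectors $X_s$ span the kernel of $\ell(V,W)$}. To see this, note that the kernel is dual to $(M\otimes\Omega)/\ell(M\otimes\Omega)$. As $\delta$ does not vanish at the points $s$, this space is a quotient of $(M\otimes\cO)/(\ell)\cong M^d$. Now apply (b).

\medskip

The construction, together with (a) and (b), remains valid when $\Gamma$ is a line. This happens when $r=1$ and $W=\alpha V+\beta I$ with $\alpha,\beta\in K$.

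Cross-differentiation shows that the flows with matrices $A,B$ commute if and only if $AB=BA$ and the tensor
$$
S_{AB}(X,Y)=\langle A,B\rangle(X,Y)+\langle A,B\rangle(Y,X)
$$
vanishes, just as for finite systems \cite{BKM}. Let $X_1,X_2$ be any common eigenvectors of $A,B$, with eigenvalues $A_i,B_i$. The definition of the bracket gives
$$
\langle A,B\rangle(X_1,X_2)=(A-A_1)(B-B_2)[X_1,X_2]+\Delta A\,X_1(B_2)\,X_2+\Delta B\,X_2(A_1)\,X_1.
$$
Consequently,
\begin{align}
H_A(X_1,X_2)={}&(A-A_1)^2(A-A_2)^2[X_1,X_2],\label{H}\\
S_{AB}(X_1,X_2)={}&\ell_{AB}[X_1,X_2]+\big(\Delta A\,X_1(B_2)-\Delta B\,X_1(A_2)\big)X_2\notag\\
&-\big(\Delta A\,X_2(B_1)-\Delta B\,X_2(A_1)\big)X_1,\label{S}
\end{align}
where $\ell_{AB}=\Delta B\,(A-A_1)-\Delta A\,(B-B_1)$. Note that $\ell_{VW}$ is an equation of the line $p_1p_2$.

\section{The vanishing of the Haantjes tensor}

Formula (\ref{S}) allows the commutator $[X_1,X_2]$ to have components at all points where the line $p_1p_2$ meets $\Gamma$. The main step is to exclude the points other than $p_1$ and $p_2$.

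\begin{lemma}
For an irreducible pair there are rational functions $f,\gamma$ on $\Gamma\times\Gamma$, with $\gamma$ symmetric, such that
\begin{equation}
[X_1,X_2]=f_{21}X_1'-f_{12}X_2'+\gamma_{12}(X_1-X_2).
\label{br}
\end{equation}
\end{lemma}

\Proof
Put $\ell=\ell_{VW}$. By (\ref{S}), $\ell[X_1,X_2]$ is a combination of $X_1$ and $X_2$. For $i=1,2$ we have $\ell X_i'=\ell'(p_i)X_i$, and $\ell'(p_i)\ne0$ by transversality. Hence (c) gives, for $(p,q)=(p_1,p_2)$,
\begin{equation}
[X_p,X_q]\equiv\sum_sc(p,q,s)X_s\quad{\rm mod}\ X_p,\ X_p',\ X_q,\ X_q',
\label{tri}
\end{equation}
where $s$ runs over the remaining $d-2$ points of $\Gamma$ on the line $pq$.

For any independent $p,q$, possibly depending on ${\bf u}$, the chain rule gives
$$
[X_p,X_q]=C(p,q)+X_p(\lambda_q)X_q'-X_q(\lambda_p)X_p',
$$
$$
C^i(p,q)=\sum_j\big(g^j(p)\,(\partial_jg^i)(q)-g^j(q)\,(\partial_jg^i)(p)\big).
$$
The $C^i$ are rational functions on $\Gamma\times\Gamma$ defined over $K$. Some $K$-automorphism $\tau$ of $M$ takes $(p_1,p_2)$ to $(p,q)$. Applying it to the components of $C(p_1,p_2)$ we see that (\ref{tri}) holds for $p,q$, with $c(\tau p_1,\tau p_2,\tau s)=\tau\,c(p_1,p_2,s)$.

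We now use the uniform position theorem \cite[Ch.\ III, \S1]{ACGH}: in characteristic zero, the monodromy group of the generic line section of an irreducible, possibly singular, plane curve is the full symmetric group. It implies that any two triples $(p,q,s)$ as in (\ref{tri}) are related by a $K$-automorphism of $M$. So {\it if one coefficient $c(p,q,s)$ vanishes, then all of them do}.

Suppose that $d\geq3$. By the Appendix, there are points $s\ne p_1,p_2$ of $\Gamma$ on the line $p_1p_2$ and $t\ne s,p_3$ of $\Gamma$ on the line $sp_3$ such that
\begin{equation}
p_1t\cap p_2p_3\notin\Gamma,\qquad p_2t\cap p_1p_3\notin\Gamma.
\label{quad}
\end{equation}
The points $s$ and $p_3$ are independent, since $s$ is generic and algebraic over $K(\lambda_1,\lambda_2)$. The point $t$ lies on no side of the triangle $p_1p_2p_3$. Using (b), we compute the coefficient of $X_t$ in the Jacobi identity
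$$
[[X_1,X_2],X_3]+[[X_2,X_3],X_1]+[[X_3,X_1],X_2]=0.
$$

The bracket $[X_1',X_3]$ is the componentwise $\lambda_1$-derivative of $[X_1,X_3]$. It is therefore a combination of vectors $X^{(k)}_q$ with $q$ on the line $p_1p_3$, and similarly for $[X_2',X_3]$. Thus, modulo vectors $X_q^{(k)}$ with $q$ on the sides of the triangle,
$$
[[X_1,X_2],X_3]\equiv\sum_{\tilde s}c(p_1,p_2,\tilde s)\,[X_{\tilde s},X_3].
$$
The lines $\tilde sp_3$ meet only at $p_3$, so the coefficient of $X_t$ here is $c(p_1,p_2,s)\,c(s,p_3,t)$.

In the same way, the second term of the Jacobi identity can contain $X_t$ only if $t$ lies on a line joining $p_1$ to a point of $\Gamma\cap p_2p_3$. This is excluded by the first condition in (\ref{quad}). The second condition disposes of the third term. Hence $c(p_1,p_2,s)\,c(s,p_3,t)=0$, and all the coefficients $c$ vanish.

For every $d\geq2$, then, $[X_1,X_2]$ is a combination of $X_1,X_1',X_2,X_2'$. Its coefficients are unique, so they lie in $K(p_1,p_2)$. Since $g^1=1$, the first component of $[X_1,X_2]$ is zero, and the coefficients of $X_1$ and $X_2$ are opposite. Skew-symmetry gives the form (\ref{br}). \hfill$\Box$

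\medskip

For $A\in\cA$ the operator $(A-A_i)^2$ annihilates $X_i$ and $X_i'$. By (\ref{H}), (\ref{br}) and (a) we obtain $H_A=0$. This proves the statements of Theorem 1 about the Haantjes tensor.

\section{The linear equation for commuting flows}

Lemmas 2--4 use only (a), (b) and the relation (\ref{br}). For $i\ne j$ in $\{1,2,3\}$ and $v\in L$ put
$$
D_i=X_i+\sum_{k\ne i}f_{ik}\frac{\partial}{\partial\lambda_k},\qquad a_{ij}=\frac{f_{ij}}{\lambda_i-\lambda_j},\qquad (\nabla v)_{ij}=D_iv_j-a_{ij}(v_i-v_j).
$$
Explicitly, $\nabla v$ is the following rational function on $\Gamma\times\Gamma$:
\begin{equation}
(\nabla v)_{12}=X_1(v_2)-a_{12}\,(\Delta v-v_2'\,\Delta\lambda).
\label{nabla}
\end{equation}
We have $\nabla\lambda=0$, and $\nabla(\varphi v)=d\varphi\otimes v+\varphi\nabla v$ for $\varphi\in K$.

\medskip

\noindent{\bf Remark.} The functions $f,\gamma$ are the coefficients of the Gibbons--Tsarev system of the chain \cite{GT, OS}, and $\nabla v=0$ is the counterpart of Tsarev's equation for commuting flows \cite{Tsarev}. For the Benney chain $f_{12}=1/\Delta\lambda$ and $\gamma_{12}=2/(\Delta\lambda)^2$, and the first nontrivial solution is $v=\lambda^2+u^1$. Our proofs do not use reductions.

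\begin{lemma}
The flow with matrix $v\in\cA$ commutes with (\ref{chain}) if and only if $\nabla v=0$. Any two such flows commute.
\end{lemma}

\Proof
Substitute (\ref{br}) into (\ref{S}) and use $\ell_{AB}X_i=0$, $\ell_{AB}X_i'=(\Delta B\,A_i'-\Delta A\,B_i')X_i$. The result is
\begin{align}
S_{AB}(X_1,X_2)={}&\big(\Delta A\,(\nabla B)_{12}-\Delta B\,(\nabla A)_{12}\big)X_2\notag\\
&-\big(\Delta A\,(\nabla B)_{21}-\Delta B\,(\nabla A)_{21}\big)X_1.\label{S2}
\end{align}
Both assertions follow from (a), (b) and $\nabla\lambda=0$. \hfill$\Box$

\medskip

For an irreducible pair we conclude that $\nabla w=0$ and $Z(V,W)=\{v\in\cA:\nabla v=0\}$. This completes the proof of Theorem 1.

\begin{lemma}
The derivation $\rho_{12}=[D_1,D_2]-\gamma_{12}(D_1-D_2)$ annihilates $v_3$ for every $v\in L$.
\end{lemma}

\Proof
Relation (\ref{br}) says that $\rho_{12}$ vanishes on $K$. Hence $[\rho_{12},D_3]\varphi=\rho_{12}(X_3\varphi)=\rho_{12}(\lambda_3)X_3'\varphi$ for $\varphi\in K$. The restriction of $[\gamma_{12}(D_1-D_2),D_3]$ to $K$ is a combination of $X_1,X_2,X_3$. So the Jacobi identity for $D_1,D_2,D_3$ gives
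$$
\rho_{12}(\lambda_3)X_3'+\rho_{23}(\lambda_1)X_1'+\rho_{31}(\lambda_2)X_2'\equiv0\quad{\rm mod}\ X_1,\ X_2,\ X_3.
$$
By (b), $\rho_{12}(\lambda_3)=0$. Thus $\rho_{12}$ vanishes on every element algebraic over $K(\lambda_3)$. \hfill$\Box$

\medskip

Write $B=\nabla v$ and substitute $D_iv_j=B_{ij}+a_{ij}(v_i-v_j)$ into $\rho_{12}v_3=0$. This yields
\begin{equation}
G_{123}-G_{213}+\kappa_{123}(v_2-v_3)-\kappa_{213}(v_1-v_3)=0,
\label{curv}
\end{equation}
where
\begin{align}
G_{123}&=D_1B_{23}+\gamma_{12}B_{23}-a_{13}(B_{21}-B_{23}),\notag\\
\kappa_{123}&=D_1a_{23}+(\gamma_{12}-a_{12})a_{23}-a_{21}a_{13}+a_{13}a_{23}.\label{kappa}
\end{align}
The condition $\kappa=0$ is the counterpart of the semi-Hamiltonian property. {\it It holds for every irreducible pair.} Indeed, $G=0$ for $v=\lambda$ and for $v=w$, so (\ref{curv}) gives two homogeneous linear equations for $\kappa_{123},\kappa_{213}$. Their determinant is nonzero because $p_1,p_2,p_3$ are not collinear.

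\begin{lemma}
Suppose that $\kappa=0$. Let $\cE\subset\cA$ be a finite-dimensional $K$-subspace with $\nabla\cE\subset\Omega\otimes\cE$. Then, locally, the solutions of $\nabla v=0$ in $\cE$ form a complex vector space of dimension $\dim_K\cE$.
\end{lemma}

\Proof
Let $e$ be a column formed by a basis of $\cE$. Then $(\nabla e)_{ij}=\omega_ie_j$ for a matrix $\omega$ of one-forms. For $v=e$ we find $G_{123}=(D_1\omega_2+\gamma_{12}\omega_2+\omega_2\omega_1)e_3$. By (\ref{br}), any one-form $g$ satisfies
\begin{equation}
dg(X_1,X_2)=(D_1g_2+\gamma_{12}g_2)-(D_2g_1+\gamma_{12}g_1).
\label{d}
\end{equation}
Therefore (\ref{curv}) reads $(d\omega-\omega\wedge\omega)(X_1,X_2)\,e_3=0$, and (a) gives $d\omega=\omega\wedge\omega$.

For a row $\varphi$ of functions, $\nabla(\varphi e)=0$ means $d\varphi=-\varphi\omega$. This linear system involves finitely many variables, and we have just verified its Frobenius condition. It has a fundamental system of solutions near any point where $\omega$ is holomorphic. \hfill$\Box$

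\section{Construction of the hierarchy}

In this section $(V,W)$ is an irreducible pair. To apply Lemma 4 we have to control the poles of $\nabla v$.

\subsection{Finite points of the spectral curve}

\begin{lemma}
$\nabla\cA\subset\Omega\otimes\cA$.
\end{lemma}

\Proof
Let $v\in\cA$ and $B=\nabla v$, and let $A$ be $\lambda$ or $w$. Evaluating a form $g\in\Omega$ on the vector $S_{Av}(X_1,X_2)$ in (\ref{S2}) shows that
$$
\Phi(g)=\Delta A\,(B_{12}g_2-B_{21}g_1)\in\Omega\otimes\Omega.
$$
Hence $(\Delta A)^2B_{12}g_2=A_1\Phi(g)-\Phi(Ag)$ lies in $\Omega\otimes\Omega$ for every $g\in\Omega$. By the definition of $\cA$,
\begin{equation}
(\Delta\lambda)^2B\in\Omega\otimes\cA,\qquad(\Delta w)^2B\in\Omega\otimes\cA.
\label{den}
\end{equation}
On the other hand, eliminating $a_{12}$ from (\ref{nabla}) by means of $\nabla w=0$ gives
$$
B_{12}=X_1(v_2)-X_1(w_2)\,\frac{\Delta v-v_2'\Delta\lambda}{\Delta w-w_2'\Delta\lambda}.
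$$
Here $X_1(v_2)$ and $X_1(w_2)$ belong to $L\otimes L$. On the diagonal of $\Gamma\times\Gamma$ the numerator vanishes to order at least two. The denominator vanishes to order exactly two, since $w''\ne0$. So $B$ has no pole along the diagonal.

Consider the ideal of all $b\in L\otimes\cO$ such that $bB\in L\otimes\cA$. By (\ref{den}), the only maximal ideal which could contain it is the ideal $(\Delta\lambda,\Delta w)$ of the diagonal, and we have just excluded this. Hence $B\in L\otimes\cA$. The same argument for the $\cO\otimes L$-module $\Omega\otimes L$ gives $B\in\Omega\otimes L$. The intersection of these two subspaces of $L\otimes L$ is $\Omega\otimes\cA$. \hfill$\Box$

\subsection{Points at infinity}

A {\it branch} is a root $w$ of $F$ in the field of Puiseux series in $\lambda^{-1}$ over $\bar K$. We write $\deg$ for the largest exponent of $\lambda$ in a series. Since $F$ is monic in $w$, every point of $\Gamma$ at infinity lies on a branch. The point is moving exactly when $w=c\lambda+\mbox{(lower terms)}$ with $c$ nonconstant. We call the branch fixed or moving accordingly.

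Functions on $\Gamma\times\Gamma$ are expanded in their second argument, with coefficients in $\bar K(p_1)$. The derivations $\partial_j$ act on such series coefficientwise, because a derivation extends uniquely to an algebraic extension.

\begin{lemma}
Let $v\in L$. On a fixed branch $\deg\nabla v\leq\max(\deg v,0)$. On a moving branch, $\deg v\leq1$ implies $\deg\nabla v\leq1$, and $\nabla v=0$ implies $\deg v\leq1$.
\end{lemma}

\Proof
Put $Tv=v+(\lambda_1-\lambda)v'$, so that $T\lambda^n=(1-n)\lambda^n+n\lambda_1\lambda^{n-1}$. Formula (\ref{nabla}) and the equation $\nabla w=0$ become
\begin{equation}
\nabla v=X_1v+a\,(Tv-v_1),\qquad X_1w+a\,(Tw-w_1)=0,
\label{ser}
\end{equation}
where $a=\sum_n\alpha_n(p_1)\lambda^n$ is the expansion of $a_{12}$. Note that $X_1v$ contains only exponents which occur in $v$.

{\bf Fixed branches.} After subtracting a constant multiple of $\lambda$ from $w$, which preserves $\nabla w=0$, we may assume $n=\deg w\ne1$. If $n>0$, then $\deg(Tw-w_1)=n$. If $n\leq0$, then $\deg(Tw-w_1)=0$, because $w_1\notin\bar K$. In both cases (\ref{ser}) gives $\deg a\leq0$, and the assertion follows.

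{\bf Moving branches.} Now $\deg X_1w=1$ and $\deg(Tw-w_1)<1$, so $\sigma=\deg a>0$. Expand the equation $\kappa_{123}=0$ in $\lambda=\lambda_3$. By (\ref{kappa}) it reads
\begin{equation}
a_{13}\,Ta_{23}=-\Big(X_1+f_{12}\frac{\partial}{\partial\lambda_2}\Big)a_{23}+(a_{12}-\gamma_{12})a_{23}+a_{21}a_{13}.
\label{ric}
\end{equation}
The right hand side contains only exponents which occur in $a$. The coefficient of $\lambda^{2\sigma}$ on the left is $(1-\sigma)\alpha_\sigma(p_1)\alpha_\sigma(p_2)$. Hence $\sigma=1$, and consequently $\deg Ta_{23}<1$.

Suppose that $a$ has non-integer exponents, and let $n$ be the largest one. The coefficient of $\lambda^{n+1}$ on the left of (\ref{ric}) is then $(1-n)\alpha_1(p_1)\alpha_n(p_2)\ne0$, while on the right it is zero. So all exponents of $a$ are integers. If $n$ were the largest non-integer exponent of $w$, then $\lambda^{n+1}$ would occur in $a\,(Tw-w_1)$ and not in $X_1w$, contrary to (\ref{ser}). So $w$, and with it every element of $L=K(\lambda,w)$, has integer exponents only.

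If $\deg v\leq1$, it follows that $\deg(Tv-v_1)\leq0$, and so $\deg\nabla v\leq1$. If $\deg v=n>1$, then $\deg\nabla v=n+1$, and so $\nabla v\ne0$. \hfill$\Box$

\subsection{Proofs of Theorem 2 and Corollary 1}

\centerline{\bf Proof of Theorem 2:}

\noindent For $n\geq1$ let $\cE_n$ be the space of $v\in\cA$ such that $\deg v\leq n$ on all fixed branches and $\deg v\leq1$ on all moving ones. Elements of $\cA$ have no poles at finite $\lambda$, so $\cE_n$ is finite-dimensional over $K$.

For $v\in\cE_n$, Lemma 5 gives $\nabla v=\sum\omega^\alpha\otimes v^\alpha$ with $v^\alpha\in\cA$ and with $\omega^\alpha\in\Omega$ independent over $K$. The $\omega^\alpha(p_1)$ remain independent over $\bar K$, because $F$ is absolutely irreducible. Hence $\deg\nabla v=\max\deg v^\alpha$ on every branch. By Lemma 6, $\nabla\cE_n\subset\Omega\otimes\cE_n$, and every flow in $Z(V,W)$ lies in some $\cE_n$. By Lemma 4, locally,
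\begin{equation}
\dim_{\mathbb C}\big(Z(V,W)\cap\cE_n\big)=\dim_K\cE_n.
\label{dim}
\end{equation}

Let $P$ be the divisor of poles of $\lambda$ on the normalization of $\Gamma$. It has degree $r$. If all points at infinity are moving, then $\cE_n=\cE_1$ is contained in the Riemann--Roch space ${\cal L}(P)$, whose dimension is at most $r+1$.

Otherwise let $P_0>0$ be the part of $P$ lying over the fixed points. The space ${\cal L}(nP_0)$ is contained in the integral closure $\tilde\cO$ of $\cO$, and ${\cal L}(nP_0)\cap\cO\subset\cE_n$. Therefore
$$
\dim\cE_n\geq\dim{\cal L}(nP_0)-\dim(\tilde\cO/\cO),
$$
which tends to infinity by the Riemann--Roch theorem. The bound $r+1$ is attained in Example 1 below. \hfill$\Box$

\medskip

\centerline{\bf Proof of Corollary 1:}

\noindent(i) For $r=1$ every matrix commuting with $V$ is a polynomial in $V$ over $K$. If $W=\alpha V+\beta I$ is a commuting flow, then $\ell_{VW}=0$, and (\ref{S}) gives $\lambda_2X_1\alpha+X_1\beta=0$. So $\alpha,\beta$ are constant. A nontrivial flow thus has degree at least two in $V$. Then $F=w-\hat W(\lambda)$ is irreducible, and its only point at infinity, $(0:1)$, is fixed. Here $\cE_n$ is the space of polynomials of degree at most $n$. The assertions follow from Theorem 1, Lemma 2 and (\ref{dim}).

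(ii) Let $V,W$ have shifts $r,s$. The monomial $V^jW^k$ has shift $jr+ks$, and these numbers are distinct for $j\geq0$, $0\leq k<r$. So a nonzero polynomial over $\bar K$ of degree less than $r$ in $w$ gives an operator with a definite shift, which is injective. As $F$ is monic in $w$ and $F(V,W)=0$, it follows that $F$ is irreducible over $\bar K$. Since $F-w^r$ must give an operator of shift $rs$, all monomials of $F$ satisfy $jr+ks\leq rs$, and $\lambda^s$ occurs. The top homogeneous part of $F$ is thus a multiple of $\lambda^s$ if $s>r$, and is $w^r$ if $s<r$. Hence $\deg F\geq2$, the point at infinity is fixed, and Theorems 1 and 2 apply. \hfill$\Box$

\section{Conservative and Hamiltonian chains}

\centerline{\bf Proof of Theorem 3:}

\noindent Clearly (iii) implies (ii), and (ii) implies (i) by Corollary 1. Assume (i). We use the construction of Sect.\ 2 with $W=0$, so that $L=K(\lambda)$ and $\cA=K[\lambda]$. The kernel of $(V-\lambda_1)^2(V-\lambda_2)^2$ is four-dimensional and is spanned by $X_1,X_1',X_2,X_2'$. By (\ref{H}) it contains $[X_1,X_2]$. As at the end of the proof of Lemma 1 this gives (\ref{br}), so Lemmas 2--4 are available.

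We first show that $\kappa=0$, adapting the argument for finite systems in \cite{Sev} and \cite[Appendix 1]{FM}. If $g$ is the differential of a conserved density, then both $g$ and $\lambda g$ are closed. Applying (\ref{d}) to these two forms gives
\begin{equation}
D_ig_j=(a_{ij}-\gamma_{ij})g_j+a_{ji}g_i.
\label{cons}
\end{equation}
By means of (\ref{cons}), the equation $\rho_{12}g_3=0$ becomes a linear relation among $g_1,g_2,g_3$ whose coefficients do not depend on $g$. The coefficient of $g_2$ is
$$
D_1a_{32}+(\gamma_{13}-a_{13})a_{32}-a_{31}a_{12}+a_{12}a_{32}=\kappa_{132}.
$$
The relation holds for the three independent forms $d\varphi^\alpha$, and $\det\big(d\varphi^\alpha(p_i)\big)\ne0$ by (a). Hence $\kappa=0$.

Next we bound the degree of $f$. Let $U_2$ be the span of $d\varphi^1,d\varphi^2$ and $U_3$ the span of $d\varphi^1,d\varphi^2,d\varphi^3$. By assumption $U_2+\lambda U_2\subset U_3$, so there is a nonzero $\theta\in U_2$ with $\lambda\theta\in U_2$. Then $\theta,\lambda\theta$ is a basis of $U_2$ and $\theta,\lambda\theta,\lambda^2\theta$ is a basis of $U_3$. The column $\xi=(d\varphi^1,d\varphi^2,d\varphi^3)^t/\theta$ therefore consists of three independent polynomials in $\lambda$, of degrees at most $1,1,2$.

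By (\ref{cons}), the column $X_1(\xi_2)+f_{12}\xi_2'$ is a combination of $\xi_1$ and $\xi_2$. Thus
$$
f_{12}\det(\xi_2',\xi_2,\xi_1)=-\det\big(X_1(\xi_2),\xi_2,\xi_1\big).
$$
For $\xi=(1,\lambda,\lambda^2)^t$ the determinant on the left is $-(\Delta\lambda)^2$, so in general it is $(\Delta\lambda)^2$ times a nonzero element of $K$. The determinant on the right has degree at most three in $\lambda_2$, and it equals $\Delta\lambda\cdot\det(X_1(\xi_2),\xi_2,\Delta\xi/\Delta\lambda)$. It follows that $\Pi=\Delta\lambda\,f_{12}$ belongs to $\Omega\otimes K[\lambda]$ and has degree at most two in $\lambda_2$.

Now (\ref{nabla}) reads
$$
(\nabla v)_{12}=X_1(v_2)-\Pi\ \frac{\Delta v-v_2'\Delta\lambda}{(\Delta\lambda)^2}.
$$
If $v$ is a polynomial of degree at most $n$, the fraction is a polynomial in $\lambda_1,\lambda_2$ of degree at most $n-2$. So the space of polynomials of degree at most $n$ satisfies the hypothesis of Lemma 4. It contains exactly $n+1$ independent commuting flows, for every $n$, and they commute pairwise by Lemma 2. \hfill$\Box$

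\medskip

The conservative chains studied in \cite{FM} are
$$
u^n_t=\psi^n(u^1,\dots,u^{n+1})_x,\qquad\partial_{n+1}\psi^n\ne0.
$$
They have shift one, and Theorem 3 applies to all of them with $\varphi^\alpha=u^\alpha$.

The Hamiltonian chains of \cite{FM} are generated, through the Kupershmidt--Manin bracket \cite{KM}, by a density $h(u^1,u^2,u^3)$:
\begin{equation}
u^i_t=\sum_j\Big((i-1)u^{i+j-2}(\partial_jh)_x+(j-1)(u^{i+j-2}\partial_jh)_x\Big).
\label{Ham}
\end{equation}
Put $\theta=V^2_3\,du^1-V^1_3\,du^2$. We call (\ref{Ham}) {\it non-degenerate} if $\partial_3h\ne0$ and $\theta\wedge V\theta\ne0$. This is an open condition on the second jet of $h$. It holds for the Benney chain, where $\theta=du^1$ and $V\theta=du^2$.

\begin{corollary}
Theorem 3 applies to every non-degenerate chain (\ref{Ham}). If such a chain has a conserved density $\varphi(u^1,\dots,u^m)$ with $\partial_m\varphi\ne0$ for some $m\geq4$, then $H_V=0$ and the chain belongs to an infinite commutative hierarchy.
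\end{corollary}

\Proof
The densities $u^1,u^2,h$ are conserved and independent, and the fluxes of $u^1,u^2$ depend on $u^1,u^2,u^3$ only. The forms $\theta,V\theta$ lie in the span of $du^1,du^2$, and they are a basis of it by non-degeneracy. Since $(V^1_3,V^2_3)\ne(0,0)$, this span is not invariant under $V$, so $V^2\theta$ contains $du^3$. For $i\geq3$ the last nonzero entry of row $i$ is $V^i_{i+1}=2\partial_3h$. Hence the $V^k\theta$ are a basis of $\Omega$, and the multiplicity is one.

The flow (\ref{Ham}) generated by a conserved density $\varphi$ commutes with the chain. For $i>m$ its matrix has the entry $(m-1)\partial_m\varphi$ in row $i$ and column $i+m-2>i+1$. So this flow is nontrivial. \hfill$\Box$

\medskip

In particular, $h$ then satisfies the equations $H^1_{jk}=0$ solved in \cite{FM}. That paper obtained this conclusion for $m=4$ by direct computation.

\section{Examples}

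\noindent{\bf Example 1: exactly $r+1$ flows.} This example comes from the universal hierarchy \cite{MS, Pavlov1} by taking one of its higher times as the spatial variable. The coordinates are $b_\alpha$ and $y_{\alpha k}$, where $1\leq\alpha\leq r$ and $k\geq0$. Put
$$
Q(q)=\prod_\alpha(q-b_\alpha)=q^r+c_1q^{r-1}+\dots+c_r,\qquad Q_j(q)=q^j+c_1q^{j-1}+\dots+c_j.
$$
For a constant parameter $p$ define a vector $X_p$ by
$$
X_pb_\alpha=-\frac{Q(p)}{(p-b_\alpha)Q'(b_\alpha)},\qquad X_py_{\alpha k}=y_{\alpha,k+1}X_pb_\alpha+\frac{k!}{(p-b_\alpha)^{k+1}}.
$$
In terms of divided differences, the first formula says that $X_pQ(q)=Q[p,q]$. Hence $X_{\tilde p}X_pQ(q)=Q[\tilde p,p,q]$ is symmetric in $p,\tilde p$. Differentiating the second formula shows that $X_{\tilde p}X_py_{\alpha k}$ is symmetric as well. So $[X_p,X_{\tilde p}]=0$.

Since $Q_{j-1}(q)=Q_j[0,q]$, descending induction gives $X_pQ_j(q)=Q_j[p,q]$. Therefore each of the functions $v=Q_j/Q$, $0\leq j\leq r$, satisfies
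\begin{equation}
X_p\,v(q)=\frac{Q(p)}{(p-q)Q(q)}\,\big(v(p)-v(q)\big).
\label{ex}
\end{equation}

Evaluation on $X_p$ sends the basis $db_\alpha,\ dy_{\alpha k}-y_{\alpha,k+1}db_\alpha$ of $\Omega$ to a basis of the space of rational functions of $p$ which are $O(p^{r-1})$ at infinity and have finite poles only at the $b_\alpha$. Multiplication by $Q_j/Q$ preserves this space, and so defines a matrix of class $C$ with the eigenvectors $X_p$. By (\ref{S}) and (\ref{ex}) these $r+1$ flows commute. The chain $V=1/Q$ has multiplicity $r$, because the functions $p^jQ^{-k}$, $0\leq j<r$, $k\geq0$, are a basis.

For $r\geq2$ take $W=Q_1/Q$. Then $w/\lambda=p+c_1$, so $\bar K(\lambda,w)=\bar K(p)$ has degree $r$ over $\bar K(\lambda)$, and the pair is irreducible. At infinity $w/\lambda=b_\alpha+c_1=-\sum_{\beta\ne\alpha}b_\beta$, so all points at infinity are moving. Hence $\dim Z(V,W)=r+1$.

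\medskip

\noindent{\bf Example 2: reductions without commuting flows.} For $r=1$ the chain $V$ of Example 1 is
$$
b_t=y_1b_x-(y_0)_x,\qquad(y_k)_t=y_{k+1}b_t+\frac{(y_{k+1})_x-y_{k+2}b_x}{k+1}.
$$
For arbitrary functions $p_i(R^i)$, $i=1,\dots,m$, put
$$
b=-\sum_iR^i,\qquad y_k=k!\sum_i\int_0^{R^i}\frac{d\rho}{(p_i(\rho)-b)^{k+1}}.
$$
Then $\partial{\bf u}/\partial R^i=X_{p_i}$, so this is a reduction with the speeds $\lambda^i=1/(p_i-b)$. We have
$$
\frac{\partial\lambda^i/\partial R^j}{\lambda^j-\lambda^i}=\frac1{p_i-b}+\frac1{p_j-p_i}.
$$
For $k\ne i,j$ the $R^k$-derivative of this expression is $-(p_i-b)^{-2}$, which is symmetric in $j,k$. So the reductions are semi-Hamiltonian, and the chain is integrable in the sense of \cite{FM}.

A commuting flow is a polynomial $v$ in $1/(q-b)$, and by (\ref{S}) it satisfies (\ref{ex}). If its degree is $n\geq1$ and its leading coefficient is $\varphi$, the coefficients of $(q-b)^{-n-1}$ on the two sides of (\ref{ex}) are $-n\varphi$ and $-\varphi$. Thus $n=1$, and the flow is trivial by the proof of Corollary 1. In particular, the hypothesis on conservation laws cannot be omitted from Theorem 3.

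\medskip

\noindent{\bf Example 3: a reducible spectral curve.} Like the evolution systems of \cite{KS}, this example is triangular. Define skew-symmetric polynomials $C_k(\lambda,\mu)=\sum C_{kij}\lambda^i\mu^j$ by
$$
C_0=0,\qquad C_1=\lambda-\mu,\qquad2C_{k+2}=(\lambda+\mu)C_{k+1}-\lambda\mu C_k.
$$
Take coordinates $u^k,z^k$, $k\geq0$, and put $\beta^k=dz^k+\frac12\sum C_{kij}u^idu^j$. Define $V$, of multiplicity two, and $W$ by
$$
V\,du^k=du^{k+1},\quad V\beta^k=\beta^{k+1},\qquad W\,du^k=du^{k+2},\quad W\beta^k=2\beta^{k+2}.
$$
The common eigenvectors are $X_\lambda$, on which $du^k=\lambda^k$ and $\beta^k=0$, and $Y_\lambda=\sum\lambda^k\partial/\partial z^k$. Their eigenvalues are constant, and the only nonzero commutator is
$$
[X_\lambda,X_\mu]=-\sum_kC_k(\lambda,\mu)\,\partial/\partial z^k.
$$
On this vector $W$ acts as $2V^2$. The recurrence says that the vector is annihilated by $W-(\lambda+\mu)V+\lambda\mu$, so the flows commute by (\ref{S}). The polynomial $2\zeta^2-(\lambda+\mu)\zeta+\lambda\mu$ does not vanish at $\zeta=\lambda$ or $\zeta=\mu$, so $H_V\ne0$ by (\ref{H}). The spectral curve is $(w-\lambda^2)(w-2\lambda^2)=0$. Thus irreducibility cannot be dropped from Theorem 1.

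\section{Conclusion}

For a pair of commuting chains with an irreducible nonlinear spectral curve, the Haantjes tensor vanishes, and the existence of an infinite hierarchy can be read off from the points of the curve at infinity. For chains of multiplicity one this justifies the use of a single commuting flow as a classification criterion. Under the hypotheses of Theorem 3 that criterion selects exactly the chains with zero Haantjes tensor.

Three questions are not treated here. Corollary 2 does not cover degenerate densities, some of which occur in the list of \cite{FM}. Theorem 3 assumes that the whole Haantjes tensor vanishes, so it does not address the reconstruction of a chain from its first equations. Finally, in view of Example 3, it would be of interest to describe the non-diagonalizable pairs with a reducible spectral curve.

\section*{Appendix: a lemma on plane curves}

Here $\Gamma$ denotes the projective closure of the spectral curve.

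\begin{lemma}
Let $\Gamma$ be absolutely irreducible of degree $d\geq3$, and let $p_1,p_2,p_3$ be independent points. Then there are points $s\ne p_1,p_2$ of $\Gamma$ on $p_1p_2$ and $t\ne s,p_3$ of $\Gamma$ on $sp_3$ which satisfy (\ref{quad}).
\end{lemma}

\Proof
The curve is defined over a field which is finitely generated over $\mathbb Q$, and we embed this field into $\mathbb C$. The triples for which $s,t$ exist form a constructible subset of $\Gamma^3$ defined over the same field. It is enough to show that this subset contains a nonempty open subset of $\Gamma(\mathbb C)^3$ in the classical topology.

A tangent to $\Gamma$ meets it in finitely many points, and finitely many tangents pass through each of these. So the pairs of smooth points whose tangents have a common point on $\Gamma$ form a set of dimension at most one. We can therefore choose a line $l$ which meets $\Gamma$ transversally in $d$ points, such that the tangents at any two of them meet outside $\Gamma$.

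There are distinct $a,b,s\in l\cap\Gamma$ such that the harmonic conjugate of $s$ with respect to $a,b$ is not on $\Gamma$. Otherwise, give three points of $l\cap\Gamma$ the coordinates $\infty,0,1$. The conjugate of $n-1$ with respect to $\infty,n$ is $n+1$, so the finite set $l\cap\Gamma$ would contain all positive integers.

Choose affine coordinates $x,y$ in which $l$ is the line $y=0$ and $s$ is its point at infinity. The harmonic conjugate is now the midpoint of $ab$. Put $p_1=a$ and $p_2=b$. Let $t$ and $p_3$ be the points of $\Gamma$ on the line $y=\varepsilon$ which are close to $a$ and $b$, respectively. This line passes through $s$.

As $\varepsilon\to0$, the point $p_1t\cap p_2p_3$ tends to the intersection of the tangents at $a$ and $b$. The point $p_2t\cap p_1p_3$ is the intersection of the diagonals of a trapezium, the ratio of whose parallel sides tends to one. It tends to the midpoint of $ab$. Neither limit is on $\Gamma$, so (\ref{quad}) holds for small $\varepsilon\ne0$. By transversality, $s$ and $t$ vary continuously under small changes of $p_1,p_2,p_3$, so (\ref{quad}) holds on an open set of triples. \hfill$\Box$

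\end{document}
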